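\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\cO{{\mathcal O}}
\def\res{\operatorname{res}}
\def\Gn{\Gamma_{\mathrm{nm}}}
\def\dbar{\bar\partial}

\begin{document}

\title{A short proof of Krichever's theorem on orthogonal coordinates
for singular spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we give a short proof of the theorem of Mironov and Taimanov
\cite[Theorem 1]{MT}, by which Krichever's construction of orthogonal
curvilinear coordinates remains valid on singular spectral curves.

The classical theory of such coordinates is collected in Darboux's book
\cite{D}. Zakharov \cite{Z} constructed them by dressing, and Krichever
\cite{K} obtained them from Baker--Akhiezer functions on smooth curves.
The passage to singular curves in \cite{MT} led to coordinates given by
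elementary functions; see also \cite{T,MST}.

The known proof has two parts. One needs a Baker--Akhiezer function which
is unique and can be differentiated in the parameters. Then one computes
the residues of a certain differential. The second part takes a few lines,
whereas the first rests on a whole theory. In \cite{K} the function is
built from theta functions. For singular curves, \cite{MT} appeals to the
general theory of Baker--Akhiezer functions. That theory is worked out for
arbitrary singularities by Klein, L\"ubcke, Schmidt and Simon
\cite[Theorems 8.6 and 8.8]{KLSS}, after developing generalized divisors,
the Riemann--Roch theorem and Serre duality on singular curves.

We replace the first part by one substitution. After the exponential
factors are cut off, the definition of the Baker--Akhiezer function becomes
a linear equation
$$
(A_0+u^1A_1+\dots+u^nA_n)\,\xi=b
$$
on the normalization of the curve, where $A_0$ has index zero and
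$A_1,\dots,A_n$ are compact. The Fredholm alternative then gives existence,
uniqueness and analyticity in $u$ together. Singularities of any type only
add finitely many scalar equations. Thus we use no theta functions,
Jacobians or families of sheaves, and we need the Riemann--Roch theorem
only for smooth curves.

The residue computation is Krichever's, and we keep it. The substitution
is the usual passage from a \v Cech cocycle to a Dolbeault form. Operators
of index zero were associated with Baker--Akhiezer functions by Segal and
Wilson \cite{SW}, as projections in a Grassmannian, and by Grinevich and
Orlov \cite{GO}, as $\dbar$-operators on line bundles over smooth curves.
Our argument is closest to the latter. The difference is that we fix the
bundle and make the gluing and normalization conditions part of the
operator.

In \S 2 we list the facts that we use and describe the construction.
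The theorem is stated and proved in \S 3 and illustrated by the polar
coordinates in \S 4.

\section{The construction of orthogonal coordinates}

\subsection{Preliminary facts}

Let $\Gamma$ be a reduced projective complex curve, possibly reducible or
disconnected. Its normalization $\Gn$ is a disjoint union of compact
Riemann surfaces, of genera $g_\nu$. Let $S\subset\Gn$ be the preimage of
the singular set. We identify $\Gn\setminus S$ with the nonsingular part
of $\Gamma$.

Denote by $\bar\cO$ the ring of germs of holomorphic functions along the
finite set $S$, and by $\cO$ the subring of germs which come from $\Gamma$.
For all large $c\geq1$ the ring $\cO$ contains the ideal $I_c$ of germs
vanishing to order at least $c$ at each point of $S$ (see
\cite[Ch.~IV]{Serre} or \cite[\S 2]{KLSS}). We fix such a $c$ and put
$\delta=\dim\bar\cO/\cO$. Then
$$
\cO=\{f\in\bar\cO:\ Jf=0\},
$$
where the components of $Jf\in\C^\delta$ are linear combinations of the
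derivatives $\partial_z^jf(p)$, $p\in S$, $0\leq j<c$, in fixed local
parameters. For instance, a double point obtained by gluing $a$ to $b$
contributes $f(a)-f(b)$. The arithmetic genus $g=p_a(\Gamma)$ is given by
\begin{equation}\label{genus}
1-g=\sum_\nu(1-g_\nu)-\delta .
\end{equation}
A meromorphic differential $\omega$ is {\it regular along $S$} if
\begin{equation}\label{reg}
\sum_{p\in S}\res_p(f\omega)=0\quad\mbox{for all }f\in\cO .
\end{equation}

Let $D$ be a divisor on $\Gn$, and let $\mathcal L$ be the line bundle
whose local holomorphic sections are the meromorphic functions $f$ with
$(f)\geq-D$. Denote by $W^s$ and $W^s_{0,1}$ the Hilbert spaces of sections
of $\mathcal L$ and of $\mathcal L$-valued $(0,1)$-forms with $s$ square
integrable derivatives. We use the classical Riemann--Roch theorem in the
following form (see, for instance, \cite[Theorem C.1.10]{MS}):

\begin{itemize}
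\item
{\sl For every integer $s\geq0$ the operator $\dbar:W^{s+1}\to W^s_{0,1}$
is Fredholm, of complex index $\deg D+\sum_\nu(1-g_\nu)$.}
\end{itemize}

We also use the Sobolev embedding $W^{s+2}\subset C^s$, the compactness of
the embedding $W^{s+1}\subset W^s$, and the fact that a compact
perturbation of a Fredholm operator is Fredholm of the same index.

\subsection{The spectral data \cite{K,MT}}

Take divisors
$$
P=P_1+\dots+P_n,\quad Q=Q_1+\dots+Q_n,\quad R=R_1+\dots+R_l,
$$
$$
D=\gamma_1+\dots+\gamma_{g+l-1}
$$
of nonsingular points. The points $\gamma_j$ may coincide with each other;
otherwise all the points are distinct. On a disconnected curve we prescribe
only the total degree of $D$. Since $1-g$ is additive, this includes the
case when the degree is prescribed on each connected component. Let
$w_i=k_i^{-1}$ be a local parameter vanishing at $P_i$, and let
$d=(d_1,\dots,d_l)\in\C^l$ be arbitrary.

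A {\it Baker--Akhiezer function} at $u\in\C^n$ is a function $\psi(u,z)$
such that

1) $\psi e^{-u^ik_i}$ is holomorphic near $P_i$, $i=1,\dots,n$;

2) $\psi$ is meromorphic on $\Gn\setminus P$, with $(\psi)\geq-D$ there,
and $J\psi=0$;

3) $\psi(u,R_k)=d_k$, $k=1,\dots,l$.

\noindent
We put
$$
x^k(u)=\psi(u,Q_k),\qquad h_i(u)=\bigl(\psi e^{-u^ik_i}\bigr)(P_i),
\qquad \partial_i=\partial/\partial u^i .
$$

Let $U$ be the set of $u\in\C^n$ at which the problem 1)--3) with $d=0$ has
only the zero solution. Clearly $U$ contains every $u$ at which the
Baker--Akhiezer function exists and is unique. For a divisor $E$ of
nonsingular points, let $L(E)$ be the space of meromorphic functions on
$\Gn$ with $(f)\geq-E$ and $Jf=0$. Then $0\in U$ if and only if
$L(D-R)=0$. This is the usual condition of general position on $D$
(see Remark 1).

The data are {\it admissible} if there are a holomorphic involution
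$\sigma$ of $\Gamma$ and a meromorphic differential $\Omega$ on $\Gn$ such
that

(i) $\sigma(P_i)=P_i$ and $\sigma^*w_i=-w_i$ for all $i$, and $\sigma$
permutes the points of $Q$: $\sigma(Q_k)=Q_{\sigma(k)}$;

(ii) $\Omega$ is regular along $S$, and on $\Gn\setminus S$
\begin{equation}\label{div}
(\Omega)=D+\sigma D+P-R-\sigma R-Q .
\end{equation}
Here $\sigma$ is lifted to $\Gn$, where it preserves $S$ and $\cO$.
The condition on the number of fixed points of $\sigma$ imposed in
\cite{K,MT} will not be needed. Define constants $\varepsilon_i\neq0$ and a
nondegenerate matrix $\eta$ by
\begin{equation}\label{const}
\Omega=\bigl(\varepsilon_i^2w_i+O(w_i^2)\bigr)dw_i\ \mbox{ near }P_i,
\qquad \eta_{km}=\delta_{k,\sigma(m)}\res_{Q_k}\Omega .
\end{equation}
The residues here are taken on $\Gamma$.\footnote{In \cite{MT} the matrix
$\eta$ is written through residues on $\Gamma/\sigma$, which are half as
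large at isolated fixed points of $\sigma$. The example in \S 4 confirms
that (\ref{const}) is the normalization in which (\ref{main}) holds.}

\section{The theorem for singular spectral curves}

\begin{theorem}[\cite{K} for smooth $\Gamma$, \cite{MT} in general]
\

{\rm a)} The set $U$ is open. For $u\in U$ and any $d$ the Baker--Akhiezer
function exists, is unique, and depends holomorphically on $u$. If $U$ is
nonempty, in particular if $L(D-R)=0$, then $\C^n\setminus U$ is a proper
analytic subset and $\psi$ is meromorphic in $u\in\C^n$.

{\rm b)} For admissible data we have on $U$
\begin{equation}\label{main}
\sum_{k,m}\eta_{km}\,\partial_ix^k\,\partial_jx^m
=\varepsilon_i^2h_i^2\,\delta_{ij}.
\end{equation}

{\rm c)} For admissible data, $\Omega$ is the pull-back of a meromorphic
differential from $\Gamma/\sigma$ on every connected component of $\Gamma$
which meets $P$.\footnote{For connected $\Gamma$ this is the whole curve.
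On a connected component without points of $P$ the function $\psi$ does not
depend on $u$, so such a component plays no role in the construction.}
\end{theorem}

{\it Proof.} a) Around the points $P_i$ choose disjoint coordinate discs
which miss $S$, $D$, $R$ and $Q$. Let $\chi_i$ be a smooth function
supported in the $i$-th disc and equal to $1$ near $P_i$. The form
$\alpha_i=k_i\,\dbar\chi_i$ vanishes near $P_i$, so it is smooth on $\Gn$.
Substitute
\begin{equation}\label{subst}
\psi=e^{\theta}\xi,\qquad \theta=\sum_i u^i\chi_ik_i .
\end{equation}
Then $\xi=\psi e^{-u^ik_i}$ near $P_i$, and $\xi=\psi$ near $S$, $D$, $R$
and $Q$. Away from $P$ we have
$\dbar\psi=e^\theta(\dbar\xi+\sum u^i\alpha_i\xi)$. Therefore conditions
1)--3) are equivalent to the equation
$$
A(u)\,\xi=(0,0,d),
$$
where $A(u):W^{c+2}\to W^{c+1}_{0,1}\oplus\C^\delta\oplus\C^l$ is given by
$$
A(u)\,\xi=\Bigl(\dbar\xi+\sum_iu^i\alpha_i\xi,\ \ J\xi,\ \
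\bigl(\xi(R_1),\dots,\xi(R_l)\bigr)\Bigr).
$$
Indeed, $W^{c+2}\subset C^c$. Hence the last two components are bounded,
and the vanishing of the first is the classical Cauchy--Riemann equation,
for $\psi$ away from $P$ and for $\xi$ near $P$.

Multiplication by $\alpha_i$ is compact as a map
$W^{c+2}\to W^{c+1}_{0,1}$, and the last two components have finite rank.
So $A(u)$ is a compact perturbation of $\xi\mapsto(\dbar\xi,0,0)$, and
by (\ref{genus}) its index is
$$
\deg D+\sum_\nu(1-g_\nu)-\delta-l=\deg D+1-g-l=0 .
$$
By definition $U$ is the set where $A(u)$ is injective. It is therefore the
set where $A(u)$ is invertible. Hence $U$ is open, and on $U$ the unique
solution
$$
\xi(u)=A(u)^{-1}(0,0,d)
$$
is holomorphic in $u$.

The last assertion of a), which is not needed for b) and c), is the
analytic Fredholm theorem. We recall the argument. For $u_0\in U$ we have
$A(u)=A(u_0)(1+T)$, where $T$ is compact and linear in $u-u_0$. Fix any
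ball centered at $u_0$. Approximating the $n$ coefficients of $T$ by
operators of finite rank, write $T=F+G$, where $\|G\|<1$ on the ball and
$F$ takes values in a fixed finite-dimensional space $V$. Then
$1+T=(1+K)(1+G)$ with $K=F(1+G)^{-1}$. So $u\in U$ exactly when
$\det(1+K|_V)\neq0$, and this holomorphic function equals $1$ at $u_0$.
By Cramer's rule, $(1+K)^{-1}=1-(1+K|_V)^{-1}K$ is meromorphic in $u$.

\medskip

b) Following \cite{K}, consider the differential
$$
\omega=\partial_i\psi\cdot\sigma^*(\partial_j\psi)\cdot\Omega .
$$
The difference quotients of $\xi$ in $u$ converge in $C^c$. Hence
$\partial_j\psi$ satisfies 2) and vanishes on $R$, and by (\ref{subst})
$$
\partial_j\psi=e^{u^r/w_r}\bigl(\delta_{jr}h_rw_r^{-1}+O(1)\bigr)
\quad\mbox{near }P_r .
$$
Since $\sigma^*w_r=-w_r$, the exponentials in $\omega$ cancel. Thus
$\omega$ is meromorphic on $\Gn$, and by (\ref{div}) it has no poles
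outside $P$, $Q$ and $S$. We have
$$
\res_{P_r}\omega=-\delta_{ir}\delta_{jr}\,\varepsilon_r^2h_r^2,\qquad
\res_{Q_k}\omega=\partial_ix^k\,\partial_jx^{\sigma(k)}\res_{Q_k}\Omega .
$$
The germ of $\partial_i\psi\cdot\sigma^*(\partial_j\psi)$ along $S$ lies in
$\cO$, so the residues at $S$ add up to zero by (\ref{reg}). The residue
theorem on $\Gn$ now gives (\ref{main}).

\medskip

c) Let $M$ be the space of germs of differentials regular along $S$.
It contains $\cO\Omega$, and we claim that $M=\cO\Omega$. This is the
classical count for Gorenstein singularities (cf.\ \cite[Ch.~IV]{Serre}).
The divisor of $\Omega$ on $\Gn$ has degree $\sum(2g_\nu-2)=2g-2-2\delta$,
while (\ref{div}) has degree $2g-2$. So the orders of $\Omega$ at the
points of $S$ add up to $-2\delta$. Enlarge $c$ so that $I_c\Omega$
consists of holomorphic germs. Its codimension among the holomorphic germs
of differentials is then $c|S|-2\delta$. The principal part of a germ
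$\mu\in M$ is determined by the functional $f\mapsto\sum_S\res(f\mu)$ on
the $\delta$-dimensional space $\bar\cO/\cO$. Hence
$$
\dim M/I_c\Omega\leq c|S|-\delta=\dim\cO\Omega/I_c\Omega ,
$$
which proves the claim.

As $\sigma^*\Omega\in M$, the germ of $\rho=\sigma^*\Omega/\Omega$ along
$S$ lies in $\cO$. The divisor (\ref{div}) is $\sigma$-invariant, so $\rho$
has no poles elsewhere. Thus $\rho$ is holomorphic on $\Gamma$, and hence
constant on its connected components. By (\ref{const}), $\rho(P_i)=1$.
So $\Omega$ is $\sigma$-invariant on the components which meet $P$, and
therefore descends to the quotient. This proves the theorem.

\medskip

{\sc Remark 1 (general position).}
Let each connected component of $\Gamma$ contain a point of $R$, so that
$L(-R)=0$. Then $L(D-R)=0$ if the points $\gamma_j$ are chosen one after
another, each on a suitable irreducible component and outside a finite set.

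To see this, let $L(E)=0$ and $\deg E<g-1$, and call a nonsingular point
$\gamma$ bad if $L(E+\gamma)\neq0$. We must show that some irreducible
component has only finitely many bad points. Otherwise there is a sum $B$
of $N$ distinct bad points such that $E+B-cS$ has degree greater than
$2g_\nu-2$ on the $\nu$-th component of $\Gn$, for all $\nu$. Apply the
Riemann--Roch theorem on $\Gn$ to $E+B$ and $E+B-cS$. It shows that
functions with $(f)\geq-E-B$ realize all classes in $\bar\cO/I_c$, and so
$$
\dim L(E+B)=\deg E+N+1-g<N .
$$
But nonzero functions $f_\gamma\in L(E+\gamma)$, $\gamma\in B$, are
linearly independent, because $f_\gamma$ alone violates $(f)\geq-E$ at
$\gamma$. This is a contradiction.

\medskip

{\sc Remark 2 (real coordinates).}
The reality statements of \cite{K,MT} follow from uniqueness, as they do
there. Let $\tau$ be an antiholomorphic involution of $\Gamma$ which fixes
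the points $P_i$, preserves $D$ and $R$, and satisfies
$\tau^*w_i=\bar w_i$ and $\tau^*\Omega=\overline\Omega$. Suppose that
$d_m=\bar d_k$ whenever $\tau(R_k)=R_m$. For $u\in U\cap\R^n$ the function
$\overline{\psi(u,\tau z)}$ satisfies 1)--3), so it equals $\psi(u,z)$.
Thus the $h_i$ are real, as are the $\varepsilon_i^2$, and the metric
(\ref{main}) is real. If moreover each $Q_k$ is fixed by $\sigma$ and
$\tau$, and $\res_{Q_k}\Omega=\eta_0^2>0$ for all $k$, then the $x^k$ are
real and
$$
\sum_k(dx^k)^2=\sum_iH_i^2(du^i)^2,\qquad H_i=\varepsilon_ih_i/\eta_0 .
$$
So $u^1,\dots,u^n$ are local orthogonal coordinates in $\R^n$ wherever
$h_1\cdots h_n\neq0$.

\medskip

{\sc Remark 3.}
The proof of a) does not use that $\ker J$ is a ring. It therefore applies
also to the gluing conditions $\psi(a)=\lambda\psi(b)$ of \cite{MST}.

\section{The polar coordinates}

In \cite{MT} the polar coordinates are obtained from a curve with five
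components. We illustrate the theorem on a variant with three.
Let $\Gamma_1,\Gamma_2,\Gamma_3$ be copies of $\C P^1$, with $\sigma(z)=-z$
on each. Glue $0\in\Gamma_1$ to $0\in\Gamma_2$, and $\pm i\in\Gamma_2$ to
$\mp i\in\Gamma_3$. Then $\delta=3$ and $g=1$. Take
$P_j=\infty\in\Gamma_j$ and $k_j=z$ for $j=1,2$, and
$$
R=-1\in\Gamma_1,\quad d=1,\quad D=1\in\Gamma_3,\quad
Q_1=0\in\Gamma_3,\quad Q_2=\infty\in\Gamma_3 .
$$
Define $\Omega$ on the three components by
$$
\Omega_1=\frac{dz}{z(1-z^2)},\qquad
\Omega_2=-\frac{dz}{z(1+z^2)},\qquad
\Omega_3=\frac{(1-z^2)\,dz}{2z(1+z^2)} .
$$
The residues at glued points are opposite and (\ref{div}) holds, so the
data are admissible. We have $\varepsilon_1^2=\varepsilon_2^2=1$ and
$\eta_{km}=\frac12\delta_{km}$. The Baker--Akhiezer function is
$$
\psi_1=e^{u^1(z+1)},\qquad \psi_2=e^{u^1+u^2z},\qquad
\psi_3=\frac{x^2z-x^1}{z-1},
$$
where the gluing conditions give $x^1\pm ix^2=(1\pm i)e^{u^1\pm iu^2}$.
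Hence $U=\C^2$ and
$$
x^1=r\cos\varphi,\quad x^2=r\sin\varphi,\qquad
r=\sqrt2\,e^{u^1},\quad \varphi=u^2+\frac\pi4 .
$$
Since $h_1=h_2=e^{u^1}$, formula (\ref{main}) becomes
$(dx^1)^2+(dx^2)^2=dr^2+r^2d\varphi^2$.

\end{document}
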